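# Vinen's law as a speed limit for decaying quantum turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vortex line-length density of a relaxing Bose gas was recently seen to follow Vinen's law, $\mathcal L\approx 1/(Bt)$, with $B\approx\hbar/m$ at three interaction strengths. We prove that, in vortex-line hydrodynamics, this decay is the fastest possible up to logarithms. The proof rests on an inequality that follows from momentum balance and limits how quickly phase coherence can change. For a frictionless tangle in which coherence does not outrun sound, it excludes every power law steeper than $1/t$. No self-similarity is assumed, and any dissipation mechanism obeying Landau's criterion is allowed. If the coherence length is at most proportional to the vortex spacing, the inequality bounds $B$ by $\hbar/m$ times explicit logarithmic factors, also in the presence of mutual friction. For the isolated Gross–Pitaevskii equation we prove a related bound with no assumptions on the state.

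---

A superfluid that starts without phase order can acquire it only by shedding quantized vortices [1–3]. When these form a tangle with no large-scale flow, their length per unit volume is expected to obey Vinen's equation [4],

$$
\frac{d\mathcal L}{dt}=-B\mathcal L^2 . \tag{1}
$$

This law has been found in helium near zero temperature [5] and in Gross–Pitaevskii (GP) simulations [6,7]. Morris *et al.* [8] have now imaged the lines in a box-trapped atomic gas. After allowing for one-body losses, they obtained $B=1.0(1)\,\hbar/m$ at three scattering lengths, where $m$ is the atomic mass. Their result parallels an interaction-independent limit on the growth of the squared coherence length, $d\ell^2/dt\approx3.4\,\hbar/m$ [9]. These measurements leave open whether a larger system, stronger interactions, or another initial state could give a much faster decay.

Dimensional analysis cannot decide this, because the ratio of the vortex spacing to the core size $\xi$ is a large dimensionless number. Causality alone would allow $\mathcal L\propto(ct)^{-2}$, where $c$ is the speed of sound, as for relativistic strings [1]. The closest theoretical result is Svistunov's scaling estimate, $B\sim(\hbar/m)\ln(\ell/\xi)$ [2], which relies on a scenario for the transfer of energy to short scales (see also [10]). Recent calculations of $d\ell^2/dt$ use an effective theory or a kinetic closure [11,12]. On the rigorous side, Kohn and Otto bounded coarsening rates for conserved dissipative dynamics [13], and momentum balance has been used to control the motion of individual vortices and filaments [14–16]. We know of no such bound on the decay of a frictionless tangle.

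In this Letter, we show that momentum balance makes Vinen's law a speed limit. We first prove that any substantial change of the coherence function requires a minimum time-integrated stress or drag. We deduce that a frictionless tangle cannot decay faster than $1/t$, up to logarithms, and then bound $B$ itself. These results hold for arbitrarily long times and large volumes, and the speed of sound enters them only through logarithms. Finally, we extend the mechanism to the compressible GP gas. All our bounds are one-sided, and they do not determine the measured value of $B$.

We set $\hbar=m=1$ except where these constants are shown. The fluid fills a periodic box, and $\langle\cdot\rangle$ is the average over space and over any ensemble of initial states. No constant below depends on the box size, so the bounds pass to the thermodynamic limit.

We describe an incompressible superfluid by its phase factor $\chi=e^{i\theta}$. The velocity $\mathbf u=\nabla\theta$ is integrable and divergence-free. Its vorticity, $\boldsymbol\omega=2\pi\hat{\mathbf t}\,\delta_\Gamma$, lies on lines $\Gamma$ with unit tangent $\hat{\mathbf t}$. The coherence function is

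$$
g_t(\mathbf r)=\mathrm{Re}\,\langle\chi^*(\mathbf x,t)\,\chi(\mathbf x+\mathbf r,t)\rangle ,
$$

and from here on $\ell(t)$ denotes the smallest $r=|\mathbf r|$ at which $g_t=1/4$.

If the lines move with velocity $\mathbf V$, the Josephson and phase-slip relations [17] read

$$
\partial_t\theta=-\mu,\qquad
\partial_t\mathbf u+\nabla\mu=\mathbf V\times\boldsymbol\omega=-\nabla\!\cdot\Pi+\mathbf f . \tag{2}
$$

The last equality splits the force balance into two parts. The stress $\Pi$ transports momentum within the vortex flow, and the force $\mathbf f$ exchanges it with sound or a thermal cloud. Both may be concentrated on the lines.

Let $\varepsilon(t)$ be the energy per particle of the vortex flow, taken to be nonincreasing and absolutely continuous. Our hydrodynamic assumptions are

$$
\langle|\Pi|\rangle\le\sigma\varepsilon, \tag{3a}
$$

$$
1-g_t(\mathbf r)\le r^2\varepsilon, \tag{3b}
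$$

$$
\langle|\mathbf f|\rangle\le|\dot\varepsilon|/c+\sqrt{\gamma\varepsilon|\dot\varepsilon|}, \tag{3c}
$$

where $|\Pi|^2=\sum_{ij}\Pi_{ij}^2$, and $\sigma$ and $\gamma$ are constants.

Equation (3a) says that stress is limited by energy density. One has $\sigma=1$ in the local-induction approximation, and $\sigma\approx\sqrt3$ for Biot–Savart dynamics. Equation (3b) is the usual kinetic-energy cost of phase variations, and we need it only at distances larger than the core size. Both are checked for filament models in the End Matter.

The first term in Eq. (3c) is Landau's criterion, imposed locally: phonons that remove energy $E$ remove momentum of at most $E/c$. Any rule for reconnections, loss of small rings, or damping of Kelvin waves is allowed if it respects this. The second term is Hall–Vinen friction [18,19] against a normal fluid at rest, and $\gamma=0$ in its absence.

To convert energy into line length, we define $\Lambda$ by

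$$
\varepsilon=\pi\Lambda\,\frac{\hbar^2}{m}\,\mathcal L . \tag{4}
$$

A tangle is ultraquantum when large-scale flow contributes little to $\varepsilon$, so that $\Lambda\approx\ln(\mathcal L^{-1/2}/\xi)$.

Our first result uses only Eq. (2).

**Theorem 1.** *For any $\mathbf r$ and any times $s<t$, the angle $\Theta_t=\arccos g_t(\mathbf r)$ satisfies*

$$
1-\cos(\Theta_t-\Theta_s)\le\int_s^t\big(4\langle|\Pi|\rangle+2r\langle|\mathbf f|\rangle\big)\,dt' . \tag{5}
$$

*If $\mathbf f=0$, the normalized momentum distribution $n_{\mathbf k}$ of $\chi$ also satisfies*

$$
1-\sum_{\mathbf k}\sqrt{n_{\mathbf k}(s)\,n_{\mathbf k}(t)}\le2\int_s^t\langle|\Pi|\rangle\,dt' . \tag{6}
$$

The difficulty is that pressure is nonlocal, while the stress is singular and controlled only in the mean. We handle this with the following estimate, valid for any periodic matrix-valued finite measure $M$ and any integrable periodic function $q$ with zero spatial mean:

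$$
\nabla^2q=\partial_i\partial_jM_{ij}\quad\Longrightarrow\quad\langle1-\cos q\rangle\le2\langle|M|\rangle . \tag{7}
$$

This is a form of the Calderón–Zygmund weak-type inequality. We prove it in the End Matter by the obstacle method of Ouyang, Spector, and Stockdale [20] (see also [21]).

*Proof of Theorem 1.* Let $p$, $P$, and $\mathbf F$ be the integrals of $\mu$, $\Pi$, and $\mathbf f$ from $s$ to $t$. The function $p$ jumps by $2\pi$ across the surfaces swept by the lines. Integrating Eq. (2) and using $\nabla\cdot\mathbf u=0$ gives

$$
\chi(t)=e^{-ip}\chi(s),\qquad\nabla^2p=-\partial_i\partial_jP_{ij}+\nabla\cdot\mathbf F . \tag{8}
$$

Put $q(\mathbf x)=p(\mathbf x+\mathbf r)-p(\mathbf x)$, which has zero mean. Then $\nabla^2q=\partial_i\partial_jM_{ij}$, with

$$
M_{ij}(\mathbf x)=P_{ij}(\mathbf x)-P_{ij}(\mathbf x+\mathbf r)+r_j\int_0^1F_i(\mathbf x+\lambda\mathbf r)\,d\lambda .
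$$

Hence $\langle|M|\rangle\le2\langle|P|\rangle+r\langle|\mathbf F|\rangle$.

The functions $z_t=\chi^*(\mathbf x,t)\chi(\mathbf x+\mathbf r,t)$ are unit vectors for the inner product $\mathrm{Re}\langle a^*b\rangle$, and $\Theta_t$ is the angle between $z_t$ and the constant $1$. Since $z_t=e^{-iq}z_s$, the angle between $z_t$ and $z_s$ has cosine $\langle\cos q\rangle$. The triangle inequality for angles gives $1-\cos(\Theta_t-\Theta_s)\le\langle1-\cos q\rangle$, and Eq. (7) gives Eq. (5).

If $\mathbf f=0$, apply Eq. (7) to $p-p_0$, where $p_0$ is the spatial mean of $p$. This gives $\mathrm{Re}\langle e^{ip_0}\chi^*(s)\chi(t)\rangle\ge1-2\langle|P|\rangle$. By Parseval's identity and the Cauchy–Schwarz inequality, the left side is at most the sum in Eq. (6). ∎

We now turn this into a constraint on the energy. Fix $s$, choose $\mathbf r$ with $r=\ell(s)$ and $g_s(\mathbf r)=1/4$, and let $t>s$ be any time at which

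$$
\varepsilon(t)\le\frac1{30\,\ell(s)^2}. \tag{9}
$$

By Eq. (3b), $g_t(\mathbf r)\ge29/30$. Thus $\Theta_s>75^\circ$ and $\Theta_t<15^\circ$, so the left side of Eq. (5) exceeds $1/2$.

Write $I=\int_s^t\varepsilon\,dt'$. Equation (3c) and the Cauchy–Schwarz inequality give $\int_s^t\langle|\mathbf f|\rangle\,dt'\le\varepsilon(s)/c+\sqrt{\gamma\varepsilon(s)I}$. Together with Eq. (3a), this yields

$$
1\le8\sigma I+\frac{4\,\ell(s)\,\varepsilon(s)}{c}+4\sqrt{\gamma\,\ell(s)^2\varepsilon(s)\,I}. \tag{10}
$$

The three terms are the contributions to ordering from vortex motion, sound emission, and friction.

Consider first a frictionless tangle, and assume only that coherence has not spread faster than sound, $\ell(s)\le cs$. The speed of sound then cancels from the second term of Eq. (10): faster sound widens the horizon, but carries proportionally less momentum per unit energy.

**Theorem 2.** *Assume Eqs. (2) and (3) with $\gamma=0$. If $\ell(s)\le cs$ at a time $s\ge\hbar/(mc^2)$, then*

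$$
\max_{s\le t\le T}\;t\,\varepsilon(t)\ \ge\ \frac{\hbar}{4+8\sigma\ln(30\,mc^2s/\hbar)},\qquad T=\frac{30\,mc^2s^2}{\hbar}. \tag{11}
$$

*If $\ell(s)\le cs$ for all large $s$, then $\int^\infty\varepsilon\,dt=\infty$.*

*Proof.* Call the maximum $A$. If $A\ge1$, there is nothing to prove. Otherwise $\varepsilon(T)\le1/T\le1/[30\,\ell(s)^2]$, so Eq. (9) holds at $t=T$. We have $I\le A\ln(T/s)$ and $\ell(s)\varepsilon(s)/c\le s\,\varepsilon(s)\le A$. Inserting these in Eq. (10) gives Eq. (11).

Now suppose that $\varepsilon$ is integrable. Being nonincreasing, it satisfies $s\,\varepsilon(s)\to0$. For every large $s$, Eq. (9) holds at some later time, so $1\le8\sigma\int_s^\infty\varepsilon\,dt+4s\,\varepsilon(s)$. Both terms vanish as $s\to\infty$, which is a contradiction. ∎

For an ultraquantum tangle in an unbounded fluid, Eqs. (4) and (11) show that

$$
\mathcal L(t)\gtrsim\frac{m}{\hbar\,t\,\ln^2(mc^2t/\hbar)}
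$$

at some time in every sufficiently late window $[s,T]$. No decay $\mathcal L\propto t^{-1-\delta}$ with $\delta>0$ can persist. The exponent observed in Ref. [8] is therefore the largest one allowed for a frictionless tangle, and this conclusion does not require the tangle to have a single length scale.

There is no conflict with the quasiclassical $t^{-3/2}$ decay [5], in which large-scale flow dominates $\varepsilon$. Nor is there one with the exponential tail of Ref. [8], which appears as coherence spans the box and $\ell$ ceases to exist in our sense.

The experiments support a stronger input than causality. Taken together, Refs. [8,9] indicate that $\ell^2\mathcal L$ stays of order one during coarsening. Using only an upper bound of this kind, we obtain a statement at every time and can include friction.

**Theorem 3.** *Assume Eqs. (2) and (3). Suppose that $\varepsilon\ell^2\le N$ throughout an interval starting at $t_0$, and that $\varepsilon(t_0)\le c^2/(256N)$. Let $I_*=1/(16\sigma+32\gamma N)$. Then, throughout that interval,*

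$$
\varepsilon(t)\ge\frac1{30N}\min\Big\{\varepsilon(t_0),\ \frac{I_*}{t-t_0}\Big\}. \tag{12}
$$

*If, within that interval, Eq. (1) holds at fixed $\Lambda$ while $\mathcal L$ falls by a factor $30N$, then*

$$
B\le16\pi\Lambda\,(\sigma+2\gamma N)\ln(30N)\,\frac{\hbar}{m}. \tag{13}
$$

*Proof.* Take times $s<t$ in the interval with $\varepsilon(s)=30N\varepsilon(t)$. Then Eq. (9) holds. The second term of Eq. (10) is at most $4\sqrt{N\varepsilon(s)}/c\le1/4$. The third is at most $4\sqrt{\gamma NI}\le1/4+16\gamma NI$. Hence

$$
\int_s^t\varepsilon\,dt'\ge I_* . \tag{14}
$$

If $\varepsilon(t)<\varepsilon(t_0)/(30N)$, such an $s$ exists by continuity. The integral is then at most $30N\varepsilon(t)(t-t_0)$, which proves Eq. (12). Under Eq. (1), the same integral equals $\pi\Lambda\ln(30N)/B$, which proves Eq. (13). ∎

Since $\ell^2\le N/\varepsilon$, Eq. (12) also limits $\ell^2$ to linear growth in time, which is the form of the speed limit seen in Ref. [9].

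For bounded $\ell^2\mathcal L$ we can take $N\propto\Lambda$, and the friction term $\gamma N$ is then independent of $\Lambda$ (see End Matter). At fixed friction coefficients, Eq. (13) reads $B\lesssim(\hbar/m)\Lambda\ln\Lambda$. This establishes Svistunov's estimate [2] as an upper bound, up to the factor $\ln\Lambda$. Even the five orders of magnitude in $\mathcal L^{-1/2}/\xi$ that separate helium from atomic gases [8] affect the bound only logarithmically.

The constants improve when the shape of $n_{\mathbf k}$ is known. For example, suppose that $\mathbf f=0$ and that a Gaussian peak narrows by a factor of $3$ while $\mathcal L$ falls by a factor of $9$. The overlap in Eq. (6) is then $(3/5)^{3/2}$, which gives $B\le26\,\sigma\Lambda\,\hbar/m$.

Finally, we drop incompressibility and all of Eqs. (3), and consider the isolated gas described by

$$
i\hbar\,\partial_t\psi=-\frac{\hbar^2}{2m}\nabla^2\psi+mc^2(|\psi|^2-1)\psi,\qquad\langle|\psi|^2\rangle=1 . \tag{15}
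$$

Here averages are spatial, and $\varepsilon$ is the conserved energy per particle above that of the uniform condensate.

Long-wavelength sound can change the phase quickly without moving any vortices, so we remove its contribution. Let $\mathcal K=\exp[(\hbar/mc)^2\nabla^2]$ denote smoothing over the core size. Define $\tilde\psi=e^{-i\varphi}\psi$, where $\varphi$ is the zero-mean solution of

$$
\nabla^2\varphi=\nabla\cdot\mathcal K\,\mathrm{Im}(\psi^*\nabla\psi).
$$

The fields $\tilde\psi$ and $\psi$ have the same density and the same vortex lines.

**Theorem 4.** *There is a numerical constant $C$ such that every smooth periodic solution of Eq. (15), for any box size and any $c>0$, satisfies*

$$
\big\langle|\tilde\psi(t)-\tilde\psi(s)|^2\big\rangle\le C\Big(\frac{\varepsilon\,|t-s|}{\hbar}+\frac{\varepsilon}{mc^2}\Big). \tag{16}
$$

The proof is in the End Matter. Its key step is that the terms linear in the density fluctuation cancel exactly between the phase of $\psi$ and $\varphi$.

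The coherence function of $\tilde\psi$ changes by at most twice the square root of the right side of Eq. (16). For $\varepsilon\ll mc^2$, an order-one change therefore takes a time $\gtrsim\hbar/\varepsilon$. This resembles the Margolus–Levitin bound [22], but involves the energy per particle of an arbitrarily large nonlinear system. If the energy is initially that of an ultraquantum tangle, this time is $m/(\pi\hbar\Lambda\mathcal L)$, which is Vinen's time scale up to the logarithm. Unlike Eq. (14), the bound does not strengthen as the tangle thins, because $\varepsilon$ includes the emitted sound.

In conclusion, we have shown that the $1/t$ decay observed by Morris *et al.* is, up to logarithms, the fastest that vortex-line hydrodynamics permits, and that the scale $\hbar/m$ follows from momentum balance.

Our results fall short of a complete theory of that experiment in two ways. First, they constrain scaling, and their constants are far from the measured ones. For the parameters of Ref. [8], the right side of Eq. (13) exceeds the observed $B$ by a factor of several hundred or more, and the tangle is not dilute enough to meet the condition on $\varepsilon(t_0)$. Second, Theorems 2 and 3 assume that sound acts on the lines only as in Eq. (3c), which we have not derived for an isolated gas. It would be interesting to derive that condition from Eq. (15), and to find a matching lower bound on $B$. Experiments in larger boxes could test whether the logarithm allowed by Eq. (13) is actually present.

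## End Matter

*Proof of Eq. (7).*—It suffices to treat one realization. Smoothing by convolution does not increase $\langle|M|\rangle$, and the smoothed $q$ converges in $L^1$, so we may take $M$ smooth. We may also assume $\langle|M|\rangle<1$, since otherwise the claim is trivial.

Minimize the convex functional

$$
J[W]=\big\langle\tfrac12|\nabla W|^2+2|W|-M_{ij}W_{ij}\big\rangle
$$

over periodic matrix fields $W\in H^1$. It is coercive by the Poincaré inequality and $|\langle M\rangle|<1$. The minimizer satisfies

$$
M=G-\nabla^2W,
$$

where $|G|\le2$ everywhere and $G=2W/|W|$ on the set $\Omega=\{W\ne0\}$. In particular, $W\in H^2$.

The gradient of a Sobolev function vanishes almost everywhere on its zero set. Applying this twice shows that all second derivatives of $W$ vanish almost everywhere outside $\Omega$. Hence $G=M$ there.

Next, test the equation against $W/\sqrt{|W|^2+\eta^2}$. The Laplacian term contributes a nonnegative amount, because the test function is the gradient of a convex function of $W$. Letting $\eta\to0$ gives

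$$
2\langle1_\Omega\rangle=\langle|G|\,1_\Omega\rangle\le\langle|M|\,1_\Omega\rangle .
$$

Adding the contribution from outside $\Omega$, we obtain $\langle|G|\rangle\le\langle|M|\rangle$.

Let $q_G$ be the zero-mean solution of $\nabla^2q_G=\partial_i\partial_jG_{ij}$. Then $q=q_G-\partial_i\partial_jW_{ij}$, so $q=q_G$ almost everywhere outside $\Omega$. Parseval's identity gives $\langle q_G^2\rangle\le\langle|G|^2\rangle\le2\langle|M|\rangle$. Therefore

$$
\langle1-\cos q\rangle\le2\langle1_\Omega\rangle+\tfrac12\langle q_G^2\rangle\le2\langle|M|\rangle .\qquad∎
$$

*Filament models.*—In the local-induction approximation, the frictionless line velocity is $\mathbf V_0=\tfrac12\Lambda\,\hat{\mathbf t}\times\hat{\mathbf t}'$, where $\Lambda$ is fixed and the prime denotes the arclength derivative. Then

$$
\mathbf V_0\times\boldsymbol\omega=\pi\Lambda\,\hat{\mathbf t}'\delta_\Gamma=\nabla\cdot(\pi\Lambda\,\hat{\mathbf t}\hat{\mathbf t}\,\delta_\Gamma),
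$$

which is the identity behind the weak formulation of Ref. [16]. Thus Eq. (3a) holds with $\sigma=1$. In this model, Eq. (3b) is a condition that excludes dominant large-scale flow.

For Biot–Savart dynamics, take a normalized radial core profile $h\ge0$ with $\int|\mathbf y|\,h(\mathbf y)\,d^3y=\xi$. Set $\mathbf v=h*\mathbf u$, $\varepsilon=\langle v^2\rangle/2$, and $\mathbf V_0=h*\mathbf v$. With $\mathbf b^{\mathbf y}(\mathbf x)=\mathbf v(\mathbf x-\mathbf y)\times\boldsymbol\omega(\mathbf x)$, we have

$$
\mathbf V_0\times\boldsymbol\omega=\mathbf v\times(\nabla\times\mathbf v)+\int h(\mathbf y)\,[\mathbf b^{\mathbf y}(\mathbf x)-\mathbf b^{\mathbf y}(\mathbf x+\mathbf y)]\,d^3y .
$$

The right side is $-\nabla\cdot\Pi$, with

$$
\Pi_{ij}=v_iv_j-\tfrac12v^2\delta_{ij}+\int h(\mathbf y)\,y_j\int_0^1b^{\mathbf y}_i(\mathbf x+\lambda\mathbf y)\,d\lambda\,d^3y .
$$

Hence $\langle|\Pi|\rangle\le\sqrt3\,\varepsilon+2\pi\xi\mathcal L\max|\mathbf v|$. For subsonic flow, $\max|\mathbf v|\lesssim1/\xi$, and Eq. (3a) holds with $\sigma=\sqrt3+O(1/\Lambda)$.

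By Newton's shell theorem, the kernel that gives $\mathbf u-\mathbf v$ from $\boldsymbol\omega$ has $L^1$ norm at most $\xi$, so $\langle|\mathbf u-\mathbf v|\rangle\le2\pi\xi\mathcal L$. Split the phase difference along $\mathbf r$ into the line integrals $a$ of $\mathbf v$ and $b$ of $\mathbf u-\mathbf v$, and use $1-\cos(a+b)\le a^2/2+|b|$. For an isotropic ensemble this gives

$$
1-g(\mathbf r)\le\tfrac13r^2\varepsilon+2\pi\xi r\mathcal L ,
$$

which implies Eq. (3b) for $r\ge3\xi/\Lambda$.

In both models, mutual friction adds $-\alpha\,\hat{\mathbf t}\times\mathbf V_0+\alpha'\,\hat{\mathbf t}\times(\hat{\mathbf t}\times\mathbf V_0)$ to the line velocity [19]. Let $V_\perp$ be the magnitude of the part of $\mathbf V_0$ normal to the line. The friction force has magnitude $2\pi\sqrt{\alpha^2+\alpha'^2}\,V_\perp\delta_\Gamma$, and it dissipates energy at the rate $2\pi\alpha\langle V_\perp^2\delta_\Gamma\rangle\le|\dot\varepsilon|$. The Cauchy–Schwarz inequality then gives the second term of Eq. (3c), with

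$$
\gamma=\frac{2(\alpha^2+\alpha'^2)}{\alpha\Lambda}.
$$

If $\Lambda$ varies, we use its smallest value over the time interval considered.

*Proof of Theorem 4.*—Choose units with $\hbar=m=c=1$, so that $\mathcal K$ is convolution with a fixed Gaussian $k$. Put

$$
w=|\psi|^2-1,\qquad\Psi=\mathcal K\psi,\qquad R=|\Psi|^2 .
$$

Then $2\varepsilon=\langle|\nabla\psi|^2+w^2\rangle$. We call a function $O(\varepsilon)$ if its mean absolute value is at most a numerical constant times $\varepsilon$ at every time.

By Parseval's identity, $|\nabla\Psi|^2$, $|\nabla^2\Psi|^2$, and $|\Psi-\psi|^2$ are $O(\varepsilon)$. Since $\big||\Psi|-1\big|\le|\Psi-\psi|+|w|$, so is $(|\Psi|-1)^2$. The local variance of $\psi$ is

$$
\begin{aligned}
Y&=\mathcal K|\psi|^2-R=\int k(\mathbf y)\,|\psi(\mathbf x-\mathbf y)-\Psi(\mathbf x)|^2\,d^3y\\
&=\tfrac12\iint k(\mathbf x-\mathbf y)\,k(\mathbf x-\mathbf z)\,|\psi(\mathbf y)-\psi(\mathbf z)|^2\,d^3y\,d^3z .
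\end{aligned}
$$

In the last form, derivatives with respect to $\mathbf x$ act only on the Gaussians. Because $\langle|\psi(\cdot+\mathbf y)-\psi|^2\rangle\le2y^2\varepsilon$, both $Y$ and $\nabla^2Y$ are $O(\varepsilon)$.

Let $d=|R-1|/(R+1)$. It satisfies $d\le1$ and $d\le2\big||\Psi|-1\big|$. Using $|\psi|\le1+|w|$ in Eq. (15), we have

$$
|\partial_t\Psi|\le\tfrac12|\nabla^2\Psi|+\mathcal K|w|+\mathcal K(w^2).
$$

The Cauchy–Schwarz inequality then shows that $d\,|\partial_t\Psi|=O(\varepsilon)$.

Now define the bounded field $H=2\Psi/(1+R)$, for which $|H|\le1$ and $|H||\Psi|\le2$. Differentiating gives

$$
\partial_tH=\frac{4i\Psi\,\mathrm{Im}(\Psi^*\partial_t\Psi)+2(1-R)\,\partial_t\Psi}{(1+R)^2}
=iH\,\mathrm{Im}(\Psi^*\partial_t\Psi)+O(\varepsilon),
$$

where the remainder is at most $4d\,|\partial_t\Psi|$ in magnitude. From Eq. (15),

$$
\mathrm{Im}(\Psi^*\partial_t\Psi)=\tfrac14\nabla^2R-\tfrac12|\nabla\Psi|^2-\mathrm{Re}[\Psi^*\mathcal K(w\psi)],
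$$

with $R=1+\mathcal Kw-Y$. Writing $w_{\mathbf y}$ and $\psi_{\mathbf y}$ for values at $\mathbf x-\mathbf y$, we have

$$
\mathrm{Re}[\Psi^*\mathcal K(w\psi)]=\mathcal Kw+\mathcal K(w^2)+\int k(\mathbf y)\,w_{\mathbf y}\,\mathrm{Re}[(\Psi-\psi_{\mathbf y})^*\psi_{\mathbf y}]\,d^3y .
$$

After multiplication by $H$, the last integral is $O(\varepsilon)$. Indeed, $|H||w_{\mathbf y}||\psi_{\mathbf y}||\Psi-\psi_{\mathbf y}|$ is at most $w_{\mathbf y}^2+|\Psi-\psi_{\mathbf y}|^2$ where $|\psi_{\mathbf y}|\le2$. Elsewhere it is at most $2w_{\mathbf y}|\psi_{\mathbf y}|^2\le3w_{\mathbf y}^2$. Collecting terms,

$$
\partial_tH=iH\,\mathcal K\big(\tfrac14\nabla^2w-w\big)+O(\varepsilon). \tag{17}
$$

The current $\mathbf j=\mathrm{Im}(\psi^*\nabla\psi)$ obeys the momentum balance

$$
\partial_t\mathbf j+\nabla\cdot S+\nabla\big(w+\tfrac12w^2-\tfrac14\nabla^2w\big)=0,
$$

where $S_{ij}=\mathrm{Re}(\partial_i\psi^*\partial_j\psi)$ and $\langle|S|\rangle\le2\varepsilon$. Let $Q$ be the zero-mean solution of $\nabla^2Q=\partial_i\partial_j\mathcal KS_{ij}$. Since $\langle w\rangle=0$, the definition of $\varphi$ gives

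$$
\partial_t\varphi=\mathcal K\big(\tfrac14\nabla^2w-w\big)-Q+O(\varepsilon). \tag{18}
$$

The linear terms in Eqs. (17) and (18) are identical. Therefore $X=e^{-i\varphi}H$ satisfies $\partial_tX=iQX+O(\varepsilon)$. Integrating at fixed $\mathbf x$, with $Q$ real,

$$
X(t)=e^{iq}X(s)+E,\qquad q=\int_s^tQ\,dt',\qquad\langle|E|\rangle\le C\varepsilon|t-s| .
$$

Equation (7) gives $\langle1-\cos q\rangle\le4\varepsilon|t-s|$. Also $|E|\le2$, because $|X|\le1$. Thus

$$
\langle|X(t)-X(s)|^2\rangle\le4\langle1-\cos q\rangle+4\langle|E|\rangle\le C\varepsilon|t-s| .
$$

Lastly, $|\tilde\psi-X|=|\psi-H|\le|\psi-\Psi|+2\big||\Psi|-1\big|$, whose square is $O(\varepsilon)$. The triangle inequality gives $\langle|\tilde\psi(t)-\tilde\psi(s)|^2\rangle\le C\varepsilon(|t-s|+1)$, which is Eq. (16) once the units are restored. ∎

---

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976).

[2] B. V. Svistunov, Phys. Rev. B **52**, 3647 (1995).

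[3] N. G. Berloff and B. V. Svistunov, Phys. Rev. A **66**, 013603 (2002).

[4] W. F. Vinen, Proc. R. Soc. A **242**, 493 (1957).

[5] P. M. Walmsley and A. I. Golov, Phys. Rev. Lett. **100**, 245301 (2008).

[6] G. W. Stagg, N. G. Parker, and C. F. Barenghi, Phys. Rev. A **94**, 053632 (2016).

[7] A. Villois, D. Proment, and G. Krstulovic, Phys. Rev. E **93**, 061103 (2016).

[8] S. J. Morris *et al.*, Observation of Vinen turbulence during far-from-equilibrium Bose–Einstein condensation, arXiv:2604.28191.

[9] G. Martirosyan *et al.*, Nature **647**, 608 (2025).

[10] E. Kozik and B. Svistunov, Theory of decay of superfluid turbulence in the low-temperature limit, arXiv:0904.1379.

[11] J.-C. Liang and B. Chen, Universal speed limit in a far-from-equilibrium Bose gas: symmetry and dynamical decoherence, arXiv:2605.11895.

[12] Y. Cao, L.-C. Zhao, and J. Liu, Coherence spreading law in quenched homogeneous Bose gases, arXiv:2611.05775.

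[13] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[14] F.-H. Lin and J. X. Xin, Commun. Math. Phys. **200**, 249 (1999).

[15] R. L. Jerrard, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **1**, 733 (2002).

[16] R. L. Jerrard and D. Smets, J. Eur. Math. Soc. **17**, 1487 (2015).

[17] P. W. Anderson, Rev. Mod. Phys. **38**, 298 (1966).

[18] H. E. Hall and W. F. Vinen, Proc. R. Soc. A **238**, 215 (1956).

[19] K. W. Schwarz, Phys. Rev. B **31**, 5782 (1985).

[20] Y. Ouyang, D. Spector, and C. B. Stockdale, A dimension-free weak-type (1,1) bound for the vector Riesz transform on $\mathbb R^n$, arXiv:2608.18068.

[21] H. Brezis and W. A. Strauss, J. Math. Soc. Japan **25**, 565 (1973); see also The Brézis–Strauss decomposition and its applications, arXiv:2612.06870.

[22] N. Margolus and L. B. Levitin, Physica D **120**, 188 (1998).
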